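\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,total={5.5in,9in}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[thm]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\f}{\mathbf{f}_c}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}

\title[The dimension bound for unicritical correspondences]
{A short proof of the dimension bound for Julia sets of unicritical correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F05 (Primary), 37D35 (Secondary)}

\begin{document}

\begin{abstract}
Siqueira proved that when the Julia set $J$ of the correspondence $z^{p/q}+c$
is a locally eventually onto hyperbolic repeller, its Hausdorff measure at the
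zero $t_c$ of the pressure function is finite, so that $\dim_H J\leq t_c$. We
give a short proof from the definitions, by covering $J$ with discs centred at
the iterated preimages of one well-chosen point. The proof uses no Gibbs or
conformal measure, no Koebe theorem, and no comparison of derivatives along
different orbits. We also show that the bound on the dimension holds without
the locally eventually onto hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix integers $p>q\geq 2$ and put $\beta=p/q$. For each
$c\in\mathbb{C}$, the equation
\begin{equation}\label{family}
(w-c)^q=z^p
\end{equation}
defines a multivalued map $\f\colon z\mapsto w$ of the plane, the
\emph{unicritical correspondence} $z^\beta+c$. We give an elementary proof of
Siqueira's estimate \cite{S23} for the Hausdorff measure and dimension of its
hyperbolic Julia sets (Theorem \ref{A}), and of the resulting statement on
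their area (Theorem \ref{B}).

Hyperbolic sets in this family were studied by Siqueira and Smania \cite{SS17}.
Parameters for which the Julia set $J(\f)$ is a locally eventually onto (LEO)
hyperbolic repeller are given in \cite{S22}; they include every $c$ for which
all orbits of zero escape to infinity. For the thermodynamic formalism and
conformal measures of other correspondences, see \cite{LLZ} and \cite{HLL}.

\subsection{Hausdorff dimension}
Bowen \cite{Bowen} and Ruelle \cite{Ruelle} identified the dimension of a
conformal repeller with the zero of a pressure function. When the images of
different inverse branches overlap, one can expect only an upper bound. Sumi
\cite{Sumi} obtained such a bound for expanding rational semigroups, using
subconformal measures. For the family \eqref{family} the result is due to
Siqueira \cite[Theorems 1.1 and 4.1]{S23}.

\begin{thm}[Theorem \ref{main}]\label{A}
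If $J(\f)$ is a LEO hyperbolic repeller and $t_c$ is the zero of its pressure
function, then $\mathcal{H}^{t_c}(J(\f))<\infty$. In particular,
$\dim_H J(\f)\leq t_c$.
\end{thm}

We shall also see that the last inequality does not require the LEO property
(Corollary \ref{noleo}). This leads to a proof of \cite[Theorem 1.2]{S23} which
is independent of the stability theory of \cite{S22}.

\begin{thm}[Corollary \ref{area}]\label{B}
Let $q^2<p$. For all small $c$, the set $J(\f)$ has Hausdorff dimension less
than $2$, and hence zero area.
\end{thm}

\subsection{Earlier proofs}
The only previous proof of Theorem \ref{A} that we know is the one in
\cite{S23}. It constructs the inverse branches of all iterates on discs of a
fixed radius, and controls them by Koebe's theorem. It then passes to an
expanding and mixing extension of $\f$ in $\mathbb{C}^2$, where the
Ruelle--Perron--Frobenius theorem supplies a Gibbs measure with which to count
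dynamic balls.

The closest elementary argument is Rugh's proof of Bowen's formula for
single-valued conformal repellers \cite[Section 2]{Rugh}, which also gives the
lower bound and the box dimension in that setting. It replaces measures by the
sums $Z_n(a)=\sum_{f^n(y)=a}|(f^n)'(y)|^{-t}$. To reach finiteness of the
Hausdorff measure, it pairs the preimages of nearby points, proves a distortion
lemma, deduces that $\sup Z_n/\inf Z_n$ is bounded, and ends with a stopping
time and packing argument.

We take two ideas from \cite{Rugh}: the inequality $\inf Z_n\leq e^{nP(t)}$,
which comes from supermultiplicativity, and the use of a uniform covering time.
The simplification is that \emph{the infimum is enough}. For every point $a$ of
the repeller, the terms of the single sum $Z_n(a)$ are, up to a constant
factor, the $t$-th powers of the radii of discs covering the whole repeller. We
may therefore choose $a$, anew for each $n$, so as to make the sum small. No
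two sums, and no two derivatives, have to be compared.

The only geometric input is a one-sided form of the classical distortion
estimate (Lemma \ref{pull}). We obtain it from one telescoping sum, without
constructing branches of the iterates. The device of passing to reciprocals, so
that errors add, is familiar from the study of parabolic fixed points. The
whole proof of Theorem \ref{A} consists of Lemma \ref{pull}, Lemma \ref{sum}
and the two paragraphs following Theorem \ref{main}.

\section{Hyperbolic sets}

\subsection{Preliminary definitions}
We write $z\mapsto w$ when \eqref{family} holds, and call $w$ an \emph{image}
of $z$ and $z$ a \emph{preimage} of $w$. The sets $\f(S)$ and $\f^{-1}(S)$
consist of all images and all preimages of points of $S$. An \emph{orbit} is a
finite or infinite sequence $z_0\mapsto z_1\mapsto\cdots$, and the orbit
$(z_i)_0^n$ has \emph{length} $n$. We denote by $T_n(a)$ the set of orbits of
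length $n$ which end at $a$.

If $z\mapsto w$ and $z\neq0$, the local branch of $\f$ taking $z$ to $w$ has
derivative $\beta(w-c)/z$, of modulus $\beta|z|^{\beta-1}$. The modulus of the
derivative along an orbit $\z=(z_i)_0^n$ is therefore
\[
D(\z)=D(z_0,\ldots,z_n)=\prod_{i=0}^{n-1}\beta|z_i|^{\beta-1},
\]
with $D(\z)=1$ if $n=0$. The orbit is a \emph{cycle} if $n\geq1$ and $z_n=z_0$,
and a cycle is \emph{repelling} if $D(\z)>1$. The \emph{Julia set} $J(\f)$ is
the smallest closed set containing every repelling cycle.

\begin{defi}[Hyperbolic repeller]
Let $\Lambda\subset\mathbb{C}\setminus\{0\}$ be compact and nonempty, with
$\f^{-1}(\Lambda)=\Lambda$. We call $\Lambda$ a \emph{hyperbolic repeller} if,
for some $C>0$ and $\lambda>1$, all finite orbits in $\Lambda$ satisfy
\begin{equation}\label{exp}
D(z_0,\ldots,z_n)\geq C\lambda^n.
\end{equation}
It is \emph{LEO} if each nonempty relatively open set $U\subset\Lambda$
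satisfies $\f^n(U)\supset\Lambda$ for some $n\geq1$.
\end{defi}

From now on $\Lambda$ is a hyperbolic repeller. By the equality
$\f^{-1}(\Lambda)=\Lambda$, an orbit ending in $\Lambda$ lies in $\Lambda$, and
every point of $\Lambda$ starts an infinite orbit in $\Lambda$. Since
$0\mapsto c$, we have $c\notin\Lambda$. So each point of $\Lambda$ has exactly
$p$ preimages. Their ratios are $p$-th roots of unity, and hence their mutual
distances are at least
\[
\eta=2\sin(\pi/p)\min_{z\in\Lambda}|z|>0.
\]

\subsection{Pulling back along an orbit}

\begin{lem}\label{pull}
There is $\delta>0$ with the following property. If $(x_i)_0^n$ is an orbit in
$\Lambda$ and $b\in\Lambda$ satisfies $|x_n-b|\leq\delta$, then some
$\y=(y_i)_0^n\in T_n(b)$ satisfies
\[
|x_0-y_0|\leq 1/D(\y).
\]
\end{lem}

\begin{proof}
We may assume that $b\neq x_n$, since otherwise $(x_i)_0^n$ itself will do. Put
$y_n=b$ and work backwards. Given $y_{k+1}\in\Lambda\setminus\{x_{k+1}\}$,
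define $u$ and then $y_k$ by
\[
x_{k+1}-c=(y_{k+1}-c)\,e^{\beta u},\qquad
-\pi<\operatorname{Im}(\beta u)\leq\pi,\qquad x_k=y_k\,e^{u}.
\]
Then $y_k^p=(x_{k+1}-c)^qe^{-pu}=(y_{k+1}-c)^q$, so $y_k\mapsto y_{k+1}$ and
$y_k\in\Lambda$. Also $y_k\neq x_k$, because $u\neq0$ and
$|\operatorname{Im}u|<\pi$.

Since $|z-c|$ is bounded away from $0$ and $\infty$ on $\Lambda$, the number
$u$ lies in a rectangle $|\operatorname{Re}u|\leq L$,
$|\operatorname{Im}u|\leq\pi/\beta$, with $L$ independent of the orbits. The
function
\[
h(u)=\frac{\beta}{e^{\beta u}-1}-\frac{1}{e^u-1}
\]
is bounded on this rectangle, for the only pole of either term there is $u=0$,
and both principal parts equal $1/u$. As $|y_{k+1}-c|=|y_k|^\beta$, we get
\[
\frac{\beta|y_k|^{\beta-1}}{|x_{k+1}-y_{k+1}|}-\frac{1}{|x_k-y_k|}
=\frac{1}{|y_k|}\left(\frac{\beta}{|e^{\beta u}-1|}-\frac{1}{|e^u-1|}\right)
\leq\frac{|h(u)|}{|y_k|}\leq A,
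\]
where $A>0$ depends only on $\f$ and $\Lambda$. Divide by
$D_k=D(y_k,\ldots,y_n)$. Since $D_k=\beta|y_k|^{\beta-1}D_{k+1}$, it follows
from \eqref{exp} that
\[
\frac{1}{D_{k+1}|x_{k+1}-y_{k+1}|}-\frac{1}{D_k|x_k-y_k|}
\leq\frac{A}{C\lambda^{n-k}}.
\]
The sum over $0\leq k<n$ telescopes, and gives
\[
\frac{1}{|x_n-b|}-\frac{1}{D(\y)\,|x_0-y_0|}\leq B,
\qquad\text{where } B=\frac{A}{C(\lambda-1)}.
\]
The lemma follows with $\delta=1/(B+1)$.
\end{proof}

\section{The Bowen parameter}

Let $X$ be the compact space of infinite orbits in $\Lambda$, with the metric
$d(\z,\w)=\sum_{i\geq0}2^{-i}|z_i-w_i|$ and the left shift $\sigma$. For
$t\geq0$, the \emph{pressure function} $P(t)$ is the topological pressure of
$\sigma$ for the potential $\z\mapsto-t\log D(z_0,z_1)$. Explicitly,
\begin{equation}\label{pressure}
P(t)=\lim_{\epsilon\to0}\,\limsup_{n\to\infty}\frac1n\log\,
\sup_E\sum_{\z\in E}D(z_0,\ldots,z_n)^{-t}.
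\end{equation}
Here $E$ runs over the \emph{$(n,\epsilon)$-separated} subsets of $X$, those in
which any two distinct points satisfy $d(\sigma^j\z,\sigma^j\w)>\epsilon$ for
some $0\leq j<n$. When $\Lambda=J(\f)$, the zero $t_c>0$ of $P$ is the
\emph{Bowen parameter}.

\begin{remark}
This is the parameter $t_c$ of \cite{S23}. The pressure is written there with
open covers, for the same potential, on an extension of $\f$ to
$\mathbb{C}^2$. That extension is a model of $(X,\sigma)$: sending a point to
its projected orbit is a topological conjugacy \cite[pp.~3110--3112]{SS17}, as
noted in \cite[Remark 3.2]{S23}. Pressure is invariant under conjugacy, and its
definitions by open covers and by separated sets agree
\cite[Chapter 9]{Walters}. These facts serve only to match the definitions. The
proofs below use \eqref{pressure} alone and apply to any $t>0$ with
$P(t)\leq0$, so they do not depend on the existence or uniqueness of the zero.
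\end{remark}

\subsection{Sums over preimages}
For fixed $t\geq0$ and $a\in\Lambda$, put
\[
Z_n(a)=\sum_{\y\in T_n(a)}D(\y)^{-t}.
\]
Both parts of the next lemma are standard for expanding maps; compare
\cite{PU} and \cite[Section 2]{Rugh}.

\begin{lem}\label{sum}
The following hold.
\begin{itemize}
\item[$(a)$] $\limsup_{n}\frac1n\log Z_n(a)\leq P(t)$ for every $a\in\Lambda$.
\item[$(b)$] $\inf_{a\in\Lambda}Z_n(a)\leq e^{nP(t)}$ for every $n\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
Continue all the orbits of $T_n(a)$ by one fixed infinite orbit of $a$ in
$\Lambda$. At the last index $j<n$ where two of them differ, their entries are
distinct preimages of the same point, and so are at least $\eta$ apart. These
orbits thus form an $(n,\epsilon)$-separated set for every $\epsilon<\eta$, and
$(a)$ follows from \eqref{pressure}.

Let $m=\inf_\Lambda Z_n$. For every $l\geq0$,
\[
Z_{l+n}(a)=\sum_{\y\in T_l(a)}D(\y)^{-t}\,Z_n(y_0)\geq m\,Z_l(a).
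\]
Hence $Z_{kn}(a)\geq m^k$ for all $k$, and $(a)$ gives $m\leq e^{nP(t)}$.
\end{proof}

\section{Hausdorff dimension}

We write $\mathcal{H}^t$ for $t$-dimensional Hausdorff measure. By definition,
if a set $S$ has covers $\{U_i\}$ of arbitrarily small mesh with
$\sum_i(\operatorname{diam}U_i)^t\leq H<\infty$, then $\mathcal{H}^t(S)\leq H$
and $\dim_HS\leq t$. Theorem \ref{A} is the case $\Lambda=J(\f)$, $t=t_c$ of
the following.

\begin{thm}\label{main}
Let $\Lambda$ be a LEO hyperbolic repeller, and let $t>0$ satisfy $P(t)\leq0$.
Then $\mathcal{H}^t(\Lambda)<\infty$, and so $\dim_H\Lambda\leq t$.
\end{thm}

\begin{proof}
Take $\delta$ from Lemma \ref{pull}, and cover $\Lambda$ by finitely many
nonempty relatively open sets $U$ of diameter at most $\delta$. Since
$\f(\Lambda)\supset\Lambda$, the inclusion $\f^N(U)\supset\Lambda$ persists as
$N$ increases, so one $N$ serves for all these sets. Thus, for any
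$x,a\in\Lambda$, some orbit of length $N$ starts within $\delta$ of $x$ and
ends at $a$. Let $K$ be an upper bound for $D$ on the orbits of length $N$ in
$\Lambda$.

Given $n\geq1$, use Lemma \ref{sum}$(b)$ to choose $a\in\Lambda$ with
$Z_{n+N}(a)\leq2$. Let $x_0\in\Lambda$ be arbitrary. Take an orbit $(x_i)_0^n$
in $\Lambda$, and an orbit of length $N$ to $a$ from a point $b\in\Lambda$ with
$|x_n-b|\leq\delta$. Preceding the latter by the orbit given by Lemma
\ref{pull}, we obtain $\y\in T_{n+N}(a)$ with
\[
|x_0-y_0|\leq\frac{1}{D(y_0,\ldots,y_n)}\leq\frac{K}{D(\y)}.
\]
So the closed discs with centre $y_0$ and radius $K/D(\y)$, for
$\y\in T_{n+N}(a)$, cover $\Lambda$. By \eqref{exp} their diameters tend to
zero uniformly as $n\to\infty$, and the $t$-th powers of the diameters add up
to $(2K)^tZ_{n+N}(a)$. Therefore $\mathcal{H}^t(\Lambda)\leq2(2K)^t$.
\end{proof}

If only the dimension is wanted, a finite set can take the place of the point
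$a$, and the LEO property is not needed.

\begin{cor}\label{noleo}
Let $\Lambda$ be any hyperbolic repeller.
\begin{itemize}
\item[$(a)$] If $t>0$ and $P(t)\leq0$, then $\dim_H\Lambda\leq t$.
\item[$(b)$] If $\beta|z|^{\beta-1}\geq\kappa>1$ on $\Lambda$, then
$\dim_H\Lambda\leq\log p/\log\kappa$.
\end{itemize}
\end{cor}

\begin{proof}
Let $F\subset\Lambda$ be finite and $\delta$-dense. By Lemma \ref{pull}, the
closed discs with centre $y_0$ and radius $1/D(\y)$, for $\y\in T_n(b)$ and
$b\in F$, cover $\Lambda$. Consider the sum of the $\tau$-th powers of their
radii. In case $(a)$, for $\tau>t$, it is at most
$(C\lambda^n)^{t-\tau}\sum_{b\in F}Z_n(b)$, which tends to zero by Lemma
\ref{sum}$(a)$. In case $(b)$ it is at most $(\#F)\,p^n\kappa^{-n\tau}$, which
tends to zero for $\tau>\log p/\log\kappa$.
\end{proof}

\begin{cor}[Zero area]\label{area}
Let $q^2<p$. Then $\dim_HJ(\f)<2$ for all small $c$.
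\end{cor}

\begin{proof}
The hypothesis says that $\beta>\sqrt p$. Choose $0<\rho<r<1$ such that
$\beta\rho^{\beta-1}=1$ and $\kappa=\beta r^{\beta-1}>\sqrt p$. Let $c$ be so
small that $|c|<|s^\beta-s|$ for all $s\in[\rho,r]\cup[2,\infty)$. If
$z\mapsto w$, then $|w|$ differs from $|z|^\beta$ by at most $|c|$, and so
\[
|w|<\rho\ \text{ if }|z|\leq\rho,\qquad
|w|<|z|\ \text{ if }\rho\leq|z|\leq r,\qquad
|w|>|z|\ \text{ if }|z|\geq2.
\]
Hence the annulus $W=\{r\leq|z|\leq2\}$ satisfies $\f^{-1}(W)\subset W$.
Moreover, a cycle which is not contained in $W$ lies in $\{|z|\leq\rho\}$, and
is not repelling.

Let $\Lambda$ be the set of initial points of infinite orbits in $W$. It is
compact, being the projection of a closed subset of $W^{\mathbb{N}}$. By the
preceding paragraph, $\f^{-1}(\Lambda)=\Lambda$ and $J(\f)\subset\Lambda$; we
may assume that $\Lambda$ is nonempty. Since $\beta|z|^{\beta-1}\geq\kappa$ on
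$W$, the set $\Lambda$ is a hyperbolic repeller, and Corollary
\ref{noleo}$(b)$ gives $\dim_HJ(\f)\leq\log p/\log\kappa<2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bowen}
R.~Bowen, \emph{Hausdorff dimension of quasi-circles}, Publ. Math. Inst. Hautes
\'Etudes Sci. \textbf{50} (1979), 11--25.

\bibitem{HLL}
N.~Hemmingsson, X.~Li and Z.~Li, \emph{Conformal measures of (anti)holomorphic
correspondences}, arXiv:2409.01361.

\bibitem{LLZ}
X.~Li, Z.~Li and Y.~Zhang, \emph{Thermodynamic formalism for correspondences},
arXiv:2311.09397.

\bibitem{PU}
F.~Przytycki and M.~Urba\'nski, \emph{Conformal fractals: ergodic theory
methods}, London Math. Soc. Lecture Note Ser., vol.~371, Cambridge University
Press, 2010.

\bibitem{Ruelle}
D.~Ruelle, \emph{Repellers for real analytic maps}, Ergodic Theory Dynam.
Systems \textbf{2} (1982), 99--107.

\bibitem{Rugh}
H.~H.~Rugh, \emph{On the dimensions of conformal repellers. Randomness and
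parameter dependency}, Ann. of Math. (2) \textbf{168} (2008), 695--748.
Section numbers refer to arXiv:math/0406114.

\bibitem{S22}
C.~Siqueira, \emph{Dynamics of hyperbolic correspondences}, Ergodic Theory
Dynam. Systems \textbf{42} (2022), no.~8, 2661--2692.

\bibitem{S23}
C.~Siqueira, \emph{Hausdorff dimension of Julia sets of unicritical
correspondences}, Proc. Amer. Math. Soc. \textbf{151} (2023), no.~2, 633--645.
Statement numbers refer to arXiv:2006.16519.

\bibitem{SS17}
C.~Siqueira and D.~Smania, \emph{Holomorphic motions for unicritical
correspondences}, Nonlinearity \textbf{30} (2017), no.~8, 3104--3125.

\bibitem{Sumi}
H.~Sumi, \emph{Dimensions of Julia sets of expanding rational semigroups},
Kodai Math. J. \textbf{28} (2005), no.~2, 390--422.

\bibitem{Walters}
P.~Walters, \emph{An introduction to ergodic theory}, Graduate Texts in
Mathematics, vol.~79, Springer, 1982.

\end{thebibliography}

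\end{document}
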